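\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\of}{\mathcal{O}}
\newcommand{\pn}{\mathbb{P}}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gr}{\mathrm{Gr}}
\title{Stability of the tangent bundle of $\mathbb{P}^r$ along the general projections of a K3 or abelian surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a minimal complex projective surface of Kodaira dimension zero, let $L$ be a globally generated line bundle with $L^2>0$, and let $\phi_V:X\longrightarrow\pn^r$, $r\geq 2$, be the morphism given by a general subspace $V\subset H^0(L)$ of dimension $r+1$. For every $X$, $L$ and $r$ we decide whether $\phi_V^*T_{\pn^r}$ is $\mu$-stable with respect to $L$. It always is if $X$ is abelian, Enriques or bielliptic. If $X$ is K3, it is stable except for explicit values of $r$ when $X$ contains an elliptic curve of degree $2$ or $3$. The proof rests on a numerical bound for subsheaves which holds on varieties of any dimension at least two.
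\end{abstract}

\section{Introduction}

Let $L$ be a line bundle on a smooth complex projective variety $X$ of dimension $n$. A subspace $V\subset H^0(X,L)$ of dimension $r+1$ which generates $L$ defines a morphism $\phi_V:X\longrightarrow\pn^r$ and an exact sequence
\begin{equation}\label{syz}
0\longrightarrow M_V\longrightarrow V\otimes\of_X\longrightarrow L\longrightarrow 0 .
\end{equation}
The dual bundle $E_V=M_V^*$ is $\phi_V^*T_{\pn^r}\otimes L^*$. Given a nef and big class $H$, we put $\deg N=c_1(N).H^{n-1}$ and $\mu(N)=\deg N/\rk N$. A bundle $M$ is $\mu$-stable (resp.\ $\mu$-semistable) with respect to $H$ if $\mu(N)<\mu(M)$ (resp.\ $\leq$) for all subsheaves with $0<\rk N<\rk M$. These properties are equivalent for $M_V$, $E_V$ and $\phi_V^*T_{\pn^r}$.

Most of what is known for $n\geq2$ concerns the complete system $V=H^0(L)$. Camere proved in \cite{Ca} that this bundle is $\mu$-stable when $X$ is a K3 surface and $L$ is ample, and when $X$ is an abelian surface and $L^2\geq14$. The last bound was removed by Caucci and Lahoz \cite{CL}, whose theorem also covers many abelian varieties of higher dimension. Mukherjee and Raychaudhury treated ample line bundles on Enriques and bielliptic surfaces in \cite{MR} (see also \cite{TZ}). For sufficiently positive $L$ stability is due to Ein, Lazarsfeld and Mustopa \cite{ELM} and to Rekuski \cite{Re}, and for large classes of varieties of Picard number one to Jiang and Ren \cite{JR} and to Sarkar \cite{Sa}.

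For a proper subspace one has to take $V$ general, since a special $V$ may have a syzygy of very low degree. Extending a question of Brenner \cite{Br}, Mir\'o-Roig and Salat-Molt\'o ask in \cite[Question 2.4]{MS} for which $r$ the general $E_V$ is stable. The answer is known on projective spaces \cite{Co,CMM,MM}; there are partial answers on $\pn^m\times\pn^n$ \cite{MS} and on general projective bundles over curves \cite{CH}, and examples on K3 surfaces in \cite[Section 6]{FM}. Our purpose is to give the complete answer on minimal surfaces of Kodaira dimension zero, for all $L$ and all $r$.

Sections \ref{s:sim} and \ref{s:grass} contain the preliminaries. In Section \ref{s:bound} we show that, if the general $M_V$ is not stable, then it has a destabilising subsheaf $N$ such that
\begin{equation}\label{intro}
\frac{h^0(\det N^*)}{\rk N}>\frac{h^0(L)}{r}.
\end{equation}
For the complete system this says that $h^0(\det N^*)>\rk N$. That is the consequence of Green's vanishing theorem \cite[3.a.1]{Gr} which was used by Coand\u{a} \cite{Co} and then in \cite{CL,MR,JR,Sa}. Unlike Green's bound, (\ref{intro}) gets stronger as $r$ decreases. In Section \ref{s:surf} we deduce the following two theorems.

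\begin{teo}\label{k3}
Let $X$ be a projective K3 surface and let $L$ be a globally generated line bundle with $L^2=2g-2>0$. Let $2\leq r\leq g$ and let $V\subset H^0(L)$ be a general subspace of dimension $r+1$. Then $E_V$ is $\mu$-stable with respect to $L$, unless $X$ contains a smooth elliptic curve $F$ such that
\begin{enumerate}
\item[(a)] $L.F=2$ and $\left\lfloor\frac{g-1}{r-1}\right\rfloor=\left\lfloor\frac{g-1}{r}\right\rfloor$, or
\item[(b)] $L.F=3$ and $\frac{g+3}{2}\leq r\leq\frac{2g-2}{3}$.
\end{enumerate}
In these two cases no generating subspace of dimension $r+1$ gives a $\mu$-stable bundle. The general one gives a $\mu$-semistable bundle if and only if $r$ divides $g-1$ in case (a), and if and only if $3r=2g-2$ in case (b).
\end{teo}

\begin{teo}\label{abel}
Let $X$ be an abelian, Enriques or bielliptic surface and let $L$ be a globally generated line bundle with $L^2>0$. For every $r$ with $2\leq r\leq h^0(L)-1$ and for a general $V\subset H^0(L)$ of dimension $r+1$, the bundle $E_V$ is $\mu$-stable with respect to $L$.
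\end{teo}

The two main theorems of \cite{Ca} are contained in the case $r=h^0(L)-1$, which is never exceptional. In arbitrary dimension (\ref{intro}) gives the following criterion, which we apply in Section \ref{s:high} to abelian varieties and to varieties with cyclic Picard group.

\begin{teo}\label{crit}
Let $X$ be a smooth projective variety of dimension $n\geq2$, let $H$ be ample and let $L$ be big and globally generated. Suppose that
$$\frac{h^0(D)}{\deg D}\leq\frac{h^0(L)}{\deg L}$$
for every effective divisor $D$ with $0<\deg D<\deg L$ such that $|D|$ has no fixed component. Then, for $n\leq r\leq h^0(L)-1$ and for a general $V\subset H^0(L)$ of dimension $r+1$, the bundle $E_V$ is $\mu$-stable with respect to $H$.
\end{teo}

\section{Simplicity and destabilising subsheaves}\label{s:sim}

From now on $n\geq2$, the line bundle $L$ is big and globally generated, $h=h^0(L)$ and $n\leq r\leq h-1$. We often write line bundles additively. It is convenient to fix a vector space $V$ of dimension $r+1$ and to vary the linear map
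$$\varphi\in\mathbb{A}:=\Hom(V,H^0(L)).$$
A general $\varphi$ is injective and its image generates $L$. Only for such $\varphi$ do we use the notation $M_\varphi\subset V\otimes\of_X$ for the kernel in (\ref{syz}); note that $H^0(M_\varphi)=0$. ``Dense'' always refers to the Zariski topology.

The first lemma is \cite[Proposition 1]{Ca} when the system is complete.

\begin{lem}\label{simple}
The bundle $M_\varphi$ is simple.
\end{lem}
\textbf{Proof.} Since $L$ is nef and big, $H^0(L^*)=H^1(L^*)=0$, so $H^0(M_\varphi^*)=V^*$. An endomorphism of $M_\varphi^*$ is therefore induced by an endomorphism of $V^*$ which preserves the subbundle $L^*\subset V^*\otimes\of_X$. It acts on $L^*$ by a scalar. The fibres of $L^*$ span $V^*$, so it is that scalar.\qed\\

Let $N\subset V\otimes\of_X$ be a saturated subsheaf of rank $q$ and determinant $\of_X(-D)$; for instance, a saturated subsheaf of $M_\varphi$ is saturated in $V\otimes\of_X$. Then $N$ is reflexive, and it is a subbundle outside a closed subset of codimension at least $2$. It is determined by the rational map
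$$\gamma_N:X\dashrightarrow\Gr(q,V),\qquad x\longmapsto N_x,$$
or equivalently by its Pl\"ucker vector, a point of $\pn(\bigwedge^qV\otimes H^0(D))$. This vector vanishes on no divisor, so $|D|$ is non-empty and has no fixed component. If $H^0(N)=0$, then $\gamma_N$ is not constant and $D$ is not trivial.

We say that $N$ is \emph{admissible of type $(q,D)$} if $H^0(N)=0$ and either $q=1$ or the closure of the image of $\gamma_N$ is not a rational curve. The Pl\"ucker vectors of these sheaves form a constructible set. (For the last condition, stratify the parameter space so that the images form a flat family, with a simultaneous normalisation when they are curves.)

\begin{pro}\label{reduce}
Suppose that $H$ is ample, or that $X$ is a regular surface and $H$ is nef and big. Suppose that $M_\varphi$ fails to be $\mu$-stable for a dense set of $\varphi\in\mathbb{A}$. Then there is a pair $(q,D)$ with $0<q<r$ and
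\begin{equation}\label{slope}
0<\frac{\deg D}{q}\leq\frac{\deg L}{r}
\end{equation}
such that $M_\varphi$ contains an admissible sheaf of type $(q,D)$ for a dense set of $\varphi$. If $M_\varphi$ fails to be $\mu$-semistable for a dense set of $\varphi$, the second inequality can be taken to be strict.
\end{pro}
\textbf{Proof.} We first find destabilising saturated subsheaves whose rank and determinant do not depend on $\varphi$.

On a regular surface the divisors $D$ which can occur are nef and non-zero, with $D.H\leq L.H$. By the Hodge index theorem they have positive degree and lie in finitely many linear equivalence classes. Hence one pair $(q,D)$ occurs for a dense set of $\varphi$.

Suppose now that $H$ is ample. Let $K$ be the function field of $\mathbb{A}$ and let $M$ be the geometric generic member of the family, a bundle on $X_{\overline K}$. By the openness of $\mu$-stability and of $\mu$-semistability \cite{Ma}, $M$ is not $\mu$-stable, and under the second hypothesis it is not $\mu$-semistable. If $M$ is not $\mu$-semistable, let $N$ be its maximal destabilising subsheaf. Otherwise let $N$ be the saturation of the sum of all $\mu$-stable subsheaves of slope $\mu(M)$. It is also the saturation of a direct sum $\bigoplus N_i$ of some of them. If it had rank $r$, the map $\bigoplus N_i^{**}\to M$ would be an isomorphism in codimension one, hence an isomorphism; as $M$ is not stable, this would contradict Lemma \ref{simple} over $\overline K$.

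In both cases $0<\rk N<r$, and $N$ is Galois invariant, hence defined over $K$. It spreads out to a flat family of saturated subsheaves $N_\varphi\subset M_\varphi$ over a non-empty open subset of $\mathbb{A}$. The map $\varphi\mapsto\det N_\varphi$ is constant, because the components of $\mathrm{Pic}(X)$ contain no rational curve.

If the subsheaves so obtained are admissible for a dense set of $\varphi$, we are done. Otherwise, for a dense set of $\varphi$, the map $\gamma_N$ factors through a rational map $f:X\dashrightarrow\pn^1$. Put $\of_X(F)=f^*\of_{\pn^1}(1)$. Bundles on $\pn^1$ split and $N$ is reflexive, so $N\cong\bigoplus_{i=1}^q\of_X(-a_iF)$ with $1\leq a_1\leq\dots\leq a_q$. The first summand is admissible of type $(1,a_1F)$, and $\deg(a_1F)\leq(\deg D)/q$. The integer $\sum a_i$ is at most $\deg D$, and the relation $(\sum a_i)F\sim D$ determines $F$ up to torsion of bounded order. Thus there are finitely many possibilities for the class of $a_1F$, and one of them occurs for a dense set of $\varphi$.\qed

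\section{Some results on maps to Grassmannians}\label{s:grass}

We need the general position theorem \cite[p.~109]{ACGH}: if $\rho\geq2$, any $\rho$ points of a general hyperplane section of an irreducible non-degenerate curve in $\pn^\rho$ are linearly independent. We use it in the same way as in Castelnuovo's bound for the genus.

\begin{lem}\label{span}
Let $Y\subset\Gr(\alpha,W)$ be an irreducible closed subvariety, where $0<\alpha<\dim W$. Suppose that the subspaces $N_y\subset W$, $y\in Y$, span $W$ and have intersection zero. If $Y$ is not a rational curve, then the space $P$ of restrictions to $Y$ of linear forms in the Pl\"ucker coordinates has dimension at least $\dim W$.
\end{lem}
\textbf{Proof.} The hypotheses imply $\dim Y\geq1$. If $\dim Y\geq2$, cut $Y$ down to a curve with general hypersurfaces of large degree. Each successive section is integral and has larger degree than a hyperplane section, so the linear span does not change. The conditions that $N_y$ contain a given vector, or lie in a given hyperplane, are linear in the Pl\"ucker coordinates; hence the hypotheses on the $N_y$ are preserved. By adjunction on a resolution of $Y$, the final curve has positive geometric genus.

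We may therefore assume that $Y$ is a curve. On its normalisation $B$ we have
$$0\longrightarrow N\longrightarrow W\otimes\of_B\longrightarrow G\longrightarrow0 .$$
Put $\rho=\rk G$ and $k=\deg G$; then $P$ is the image of $\bigwedge^\rho W\to H^0(\det G)$. If $\alpha=1$ or $\rho=1$, the Grassmannian is a projective space in which $Y$ is non-degenerate, and the statement is clear. So let $\alpha,\rho\geq2$.

Let $\Sigma\subset\pn(W)$ be the union of the spaces $\pn(N_x)$, $x\in B$. It is irreducible and non-degenerate, of dimension $\alpha$. We claim that $\pn(N)\to\Sigma$ is birational. If not, for general $x$ the proper subspaces $N_x\cap N_y$, $y\neq x$, cover a dense subset of $N_x$. Since $y$ moves on a curve, $N_x\cap N_y$ is a hyperplane of $N_x$ for general $y$, and it varies with $y$. Fix general $x$ and $y$. For general $z$ we have $N_z\cap N_x\neq N_y\cap N_x$, so the hyperplanes $N_z\cap N_x$ and $N_z\cap N_y$ of $N_z$ are distinct, and $N_z\subset N_x+N_y$. Hence $W=N_x+N_y$ has dimension $\alpha+1$, contrary to $\rho\geq2$. This proves the claim; in particular $\deg\Sigma=k$.

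Let $U\subset W$ be a general subspace of dimension $\rho$ and let $\delta$ generate $\bigwedge^\rho U$. Then $\pn(U)$ meets $\Sigma$ in $k$ distinct points $[v_1],\dots,[v_k]$. They lie over distinct points $x_1,\dots,x_k\in B$, and $U\cap N_{x_i}=\mathbb{C}v_i$, since $\pn(U)\cap\Sigma$ contains no line. The $x_i$ are exactly the zeros of the section $\delta\in P$. The general position theorem, applied to a general curve section of $\Sigma$, shows that $k\geq\rho$ and that any $\rho$ of the $v_i$ are independent.

The annihilators $N_x^\perp\subset W^*$ satisfy the same hypotheses as the $N_x$, and $U^\perp\cap N_x^\perp\neq0$ if and only if $U\cap N_x\neq0$. So, if $\lambda_i$ generates $(U+N_{x_i})^\perp$, then $k\geq\alpha$ and any $\alpha$ of the $\lambda_i$ are independent.

For $\ell\in U^*$ and $w\in W$ consider the section $\delta_{\ell,w}=w\wedge\iota_\ell\delta\in P$, where $\iota_\ell$ is the contraction. Computing in a basis of $U$ which begins with $v_i$, we find
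$$\delta_{\ell,w}(x_i)=c_i\,\ell(v_i)\,\lambda_i(w),$$
with $c_i\neq0$ independent of $\ell$ and $w$. Let $j=\min(k,\alpha+\rho-1)$ and $i\leq j$. Divide the other indices $\leq j$ into two sets, with at most $\rho-1$ and at most $\alpha-1$ elements. Choose $\ell$ vanishing on the $v$'s of the first set but not on $v_i$, and $w$ killed by the $\lambda$'s of the second set but not by $\lambda_i$. Then $\delta_{\ell,w}$ vanishes at all of $x_1,\dots,x_j$ except $x_i$. Together with $\delta$, these sections give $\dim P\geq j+1$.

Since $B$ is not rational, $\dim P\leq h^0(\det G)\leq k$. Hence $j<k$, and $\dim P\geq\alpha+\rho=\dim W$.\qed

\begin{pro}\label{count}
The admissible subsheaves of $V\otimes\of_X$ of type $(q,D)$ form a family of dimension at most $(r+1)h^0(D)-1$.
\end{pro}
\textbf{Proof.} For $q=1$ this number is the dimension of $\pn(V\otimes H^0(D))$. Let $q\geq2$. Given $N$, let $V_0\subset V$ be the span of its general fibres, and put
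$$v=\dim V_0,\qquad G_0=\big((V_0\otimes\of_X)/N\big)^{**}.$$
Since $H^0(N)=0$, the sheaf $G_0$ has rank $v-q\geq1$ and $V_0$ injects into $W=H^0(G_0)$. Its determinant is $\of_X(D)$. We claim that
\begin{equation}\label{h0G}
v\leq h^0(G_0)\leq h^0(D).
\end{equation}
For general $x$, let $N'_x\subset W$ be the space of sections vanishing at $x$, so that $N_x=N'_x\cap V_0$ and $W=V_0+N'_x$. The $N'_x$ have intersection zero. A linear form vanishing on all of them vanishes on $V_0$, hence on $W$; so they span $W$. The variety $Y$ which they describe in the Grassmannian dominates the image of $\gamma_N$, so it is not a rational curve, by L\"uroth's theorem. The Pl\"ucker forms on $Y$ pull back injectively to $H^0(D)$, and (\ref{h0G}) follows from Lemma \ref{span}.

By (\ref{h0G}), the choice of $V_0$ depends on $v(r+1-v)\leq(r+1-v)h^0(D)$ parameters. Fix $V_0$. A general subspace $V'\subset V_0$ of dimension $\rk G_0+1=v-q+1$ generates $G_0$ outside codimension $2$. For a given $V'$ this is an open condition on $N$, so we may fix $V'$ too.

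Then $N\cap(V'\otimes\of_X)\cong\of_X(-D)$, and this subsheaf is given by a point of $\pn(V'\otimes H^0(D))$, obtained by contracting the Pl\"ucker vector of $N$. This point determines $G_0$, as the double dual of the cokernel of $\of_X(-D)\to V'\otimes\of_X$, together with the map $V'\to H^0(G_0)$. Finally, $N$ is the kernel of the morphism $V_0\otimes\of_X\to G_0$ given by an extension of this map to $V_0$. These extensions form an affine space of dimension $(q-1)h^0(G_0)$. By (\ref{h0G}) the total number of parameters is at most
$$\big((r+1-v)+(v-q+1)+(q-1)\big)h^0(D)-1=(r+1)h^0(D)-1,$$
as required.\qed

\section{About the determinant of a subsheaf}\label{s:bound}

We now compare the number of subsheaves with the number of maps $\varphi$.

\begin{pro}\label{key}
Let $0<q<r$, and suppose that $M_\varphi$ contains an admissible sheaf of type $(q,D)$ for a dense set of $\varphi\in\mathbb{A}$. Then
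\begin{equation}\label{k1}
(q+1)h^0(L)-h^0(L-D)<(r+1)h^0(D)
\end{equation}
and
\begin{equation}\label{k2}
q\,h^0(L)<r\,h^0(D).
\end{equation}
\end{pro}
\textbf{Proof.} Fix an admissible $N$ and let $G=(V\otimes\of_X)/N$. The maps $\varphi\in\mathbb{A}$ which vanish on $N$ form the vector space $\Hom(G,L)$. Outside codimension $2$ the sheaf $G$ is a globally generated bundle of rank $r-q+1$. Hence $r-q$ general sections give an exact sequence
$$0\longrightarrow\of^{\,r-q}\longrightarrow G\longrightarrow\of(D)\longrightarrow0$$
on an open subset whose complement has codimension at least $2$. It follows that
$$\dim\Hom(G,L)\leq(r-q)h+h^0(L-D).$$
The constructible set of pairs $(N,\varphi)$ such that $\varphi$ vanishes on $N$ dominates $\mathbb{A}$. So Proposition \ref{count} gives
$$(r+1)h\leq(r+1)h^0(D)-1+(r-q)h+h^0(L-D),$$
which is (\ref{k1}).

Inequality (\ref{k2}) is obvious if $h^0(D)\geq h$. If $h^0(D)<h$, it follows from (\ref{k1}) once we know that
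$$h^0(D)+h^0(L-D)\leq h .$$
This is clear if $h^0(L-D)=0$. Otherwise $D$ and $L-D$ are both effective and non-trivial. The addition map $|D|\times|L-D|\to|L|$ is finite, and it is not surjective because the general member of $|L|$ is integral by Bertini's theorem. Comparing dimensions gives the inequality.\qed\\

\textbf{Proof of Theorem \ref{crit}.} If the conclusion fails, Proposition \ref{reduce} provides a pair $(q,D)$ such that $|D|$ has no fixed component and $0<\deg D<\deg L$. By (\ref{k2}) and (\ref{slope}),
\begin{equation}\label{ratio}
h^0(D)>\frac{q}{r}\,h^0(L)\geq\frac{\deg D}{\deg L}\,h^0(L),
\end{equation}
which contradicts the hypothesis.\qed

\section{About surfaces of Kodaira dimension zero}\label{s:surf}

In this section $X$ is a surface with $K_X$ numerically trivial, and $H=L$. The number $\chi=\chi(\of_X)$ is $2$ for K3 surfaces, $1$ for Enriques surfaces and $0$ for abelian and bielliptic surfaces. The intersection form is even, and by Kawamata--Viehweg vanishing
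\begin{equation}\label{rr}
h^0(D)=\tfrac12D^2+\chi\qquad\text{for $D$ nef and big.}
\end{equation}
If $X$ is irregular it contains no curve of negative self-intersection, so $L$ is ample. Thus Proposition \ref{reduce} applies in every case.

\begin{pro}\label{pencil}
Let $(q,D)$ be a pair as in the conclusion of Proposition \ref{reduce}. Then $X$ is a K3 surface, $q=1$ and $D\sim aF$, where $F$ is a smooth elliptic curve and $a\geq1$. Moreover, either $L.F=2$, or $L.F=3$ and $a=1$.
\end{pro}
\textbf{Proof.} The divisor $D$ is nef. Put $s=D.L/L^2$. Then $0<s<1$, and $h^0(D)>sh$ by (\ref{ratio}).

Suppose that $D^2=2m>0$. The Hodge index theorem gives $L^2\geq2m/s^2$, so by (\ref{rr})
$$m+\chi>sh\geq\frac ms+s\chi ,$$
that is, $m<s\chi$. This forces $\chi=2$, $m=1$ and $s>\frac12$. Now $3>sh=\frac12D.L+2s$ gives $D.L\leq3$. Since $2L^2\leq(D.L)^2$ and $D.L<L^2$, the only possibility is $D.L=3$ and $L^2=4$. But then $sh=3$, a contradiction.

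Hence $D^2=0$ and $|D|$ has no base points. So $D=f^*D_0$, where $f:X\to B$ is a fibration with connected fibres onto a smooth curve and $D_0$ has degree $a\geq1$. By adjunction the general fibre $F$ is elliptic. Let $m_i$ be the multiplicities of the multiple fibres. Kodaira's canonical bundle formula \cite[V.12]{BHPV} reads
\begin{equation}\label{can}
2g(B)-2+\chi+\sum_i\left(1-\frac1{m_i}\right)=0,
\end{equation}
so $g(B)\leq1$.

Let $F_0$ be a smooth fibre or the reduction of a multiple fibre. It is a connected nodal curve with trivial dualising sheaf \cite[V.7]{BHPV}. We claim that $L.F_0\geq2$. Indeed, $L.F_0>0$ by the Hodge index theorem. If $L.F_0=1$, a general section of $L$ would cut out a single smooth point $x$ of $F_0$, and Riemann--Roch would give $h^0(\of_{F_0}(x))=1$; so $x$ would be a base point of $L$. Consequently $e=L.F$ is at least $2$, and at least $4$ if $f$ has a multiple fibre.

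If $g(B)=1$, then $h^0(D)=a\leq\frac12D.L\leq sh$, a contradiction. So $B=\pn^1$, $D\sim aF$ and $h^0(D)=a+1$. For a sheaf $N$ of type $(q,D)$ the map $\gamma_N$ is given by sections of $D$, so it factors through $f$. By admissibility, $q=1$. Now (\ref{k2}) and (\ref{slope}) give
$$a+1>\frac hr\geq\frac{L^2}{2r}\geq\frac{ae}{2}.$$
Thus $e=2$, or $e=3$ and $a=1$. In particular $f$ has no multiple fibre, and (\ref{can}) gives $\chi=2$.\qed\\

\textbf{Proof of Theorem \ref{abel}.} If the conclusion failed, Propositions \ref{reduce} and \ref{pencil} would show that $X$ is a K3 surface.\qed\\

On a K3 surface a smooth elliptic curve $F$ is a fibre of a fibration $f:X\to\pn^1$. It remains to find out when $\of_X(-aF)$ maps to the general $M_V$.

\begin{lem}\label{mult}
Let $X$ be a K3 surface, $L^2=2g-2$, and let $F\subset X$ be a smooth elliptic curve with $L.F=e$. Suppose that $e=2$ and $a\geq1$, or that $e=3$ and $a=1$. If
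\begin{equation}\label{exp}
(r+1)(a+1)>g+1+ae,
\end{equation}
then $H^0(M_V(aF))\neq0$ for every generating subspace $V$ of dimension $r+1$. Otherwise $H^0(M_V(aF))=0$ for the general one.
\end{lem}
\textbf{Proof.} The space $H^0(M_V(aF))$ is the kernel of the multiplication map
$$\tau_V:V\otimes H^0(aF)\longrightarrow H^0(L+aF).$$
By (\ref{rr}), the two sides of (\ref{exp}) are the dimensions of its source and target. This proves the first statement. Assume from now on that (\ref{exp}) fails.

For a general fibre $F$, the restriction $H^0(L)\to H^0(L_{|F})$ is surjective. For $e=2$ this holds because $L$ is globally generated. If it failed for $e=3$, the morphism $X\to\pn^g$ given by $|L|$ would map $F$ with degree $3$ onto a line, so it would have degree at least $3$. This is impossible, since $L^2=2g-2$ and its image has degree at least $g-1$. Hence
$$f_*L=\bigoplus_{i=1}^e\of_{\pn^1}(b_i),\qquad b_i\geq0,\qquad h^0(L-F)=\sum b_i=g+1-e .$$

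\begin{itemize}
\item Let $e=3$ and $a=1$. A non-zero map $\of_X(-F)\to M_V\subset V\otimes\of_X$ is pulled back from $\pn^1$. It vanishes nowhere, since otherwise $M_V$ would have a section. Its image is therefore admissible of type $(1,F)$. If such a map existed for all $V$, then (\ref{k1}) would give $2(g+1)-(g-2)<2(r+1)$, which is (\ref{exp}). So $\tau_V$ is injective for some $V$.

\item Let $e=2$. Write $R_d$ for the space of polynomials of degree at most $d$ in a variable $z$. Then $H^0(aF)=R_a$, $H^0(L)=R_{b_1}\oplus R_{b_2}$ and $H^0(L+aF)=R_{b_1+a}\oplus R_{b_2+a}$. Write $b_i+a+1=k_i(a+1)+\rho_i$ with $0\leq\rho_i\leq a$, and consider the sections of $L$
$$(z^{j(a+1)},0),\quad0\leq j<k_1,\qquad\qquad(0,z^{\rho_2+j(a+1)}),\quad0\leq j<k_2 .$$
Their products with $1,z,\dots,z^a$ are distinct monomials. The monomials which are missed are the $\rho_1$ highest of the first summand and the $\rho_2$ lowest of the second. If $\rho_1+\rho_2\geq a+1$, add the section $(z^{b_1},1)$. Its product with $u\in R_a$ lies in the span of the previous products only if the $\rho_1$ highest and the $\rho_2$ lowest of the $a+1$ coefficients of $u$ vanish, that is, only if $u=0$. We have found a subspace of $H^0(L)$ of dimension $\lfloor(g+1+2a)/(a+1)\rfloor\geq r+1$ for which the multiplication map is injective.
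\end{itemize}
Injectivity of $\tau_V$ is an open condition on $V$, so the lemma follows.\qed\\

\textbf{Proof of Theorem \ref{k3}.} By Propositions \ref{reduce} and \ref{pencil} and Lemma \ref{mult}, the general $E_V$ is $\mu$-stable unless there are $F$, $e$ and $a$ as in Lemma \ref{mult} which satisfy both (\ref{exp}) and
\begin{equation}\label{dest}
rae\leq2g-2 .
\end{equation}
In the same way, it is $\mu$-semistable unless this happens with strict inequality in (\ref{dest}). Conversely, given such $F$, $e$ and $a$, every $M_V$ contains $\of_X(-aF)$, whose slope is $-ae\geq\mu(M_V)$. So no $M_V$ is $\mu$-stable, and none is $\mu$-semistable if (\ref{dest}) is strict.

For $e=2$ the two inequalities read
$$\frac{g-1}{r-1}<a+1,\qquad a\leq\frac{g-1}{r}.$$
They hold exactly when $a=\lfloor\frac{g-1}{r-1}\rfloor=\lfloor\frac{g-1}{r}\rfloor$, and this value is at least $1$ because $r\leq g$. This is case (a), and (\ref{dest}) is an equality if and only if $r$ divides $g-1$.

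For $e=3$ and $a=1$ they read $2r\geq g+3$ and $3r\leq2g-2$. This is case (b), and (\ref{dest}) is an equality if and only if $3r=2g-2$.

Finally, the two cases cannot occur together. Indeed, (b) implies $g\geq13$. On the other hand, elliptic curves $F$ and $F'$ of degrees $2$ and $3$ belong to different pencils, so $(F+F')^2\geq2$, and the Hodge index theorem gives $2(2g-2)\leq25$.\qed\\

\textbf{Remark.} If some smooth curve in $|L|$ has gonality at least $4$, there is no exceptional value of $r$. Both kinds of exception do occur, with $L$ ample. For (a), take a double cover of $\pn^1\times\pn^1$ branched along a smooth curve of type $(4,4)$, and let $L$ be the pull-back of $\of(1,3)$. Then $g=7$; the general $E_V$ is stable for $r=2,3,4,7$, strictly semistable for $r=6$, and not semistable for $r=5$. For (b), take a smooth quartic containing a line, let $F$ be a residual plane cubic, and let $L=\of_X(1)\otimes\of_X(4F)$. Then $L$ is very ample and $g=15$; the general $E_V$ is stable for $r\neq9$ and not semistable for $r=9$.\\

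\textbf{Remark.} Theorem \ref{k3} does not assume $L$ to be ample. For $r=g$ it therefore gives stability also when $L$ is only big and the curves in $|L|$ are plane quintics. In that case the remark closing \cite[Section 4]{Ca} gives only semistability.

\section{About varieties of higher dimension}\label{s:high}

We conclude with two cases in which the hypothesis of Theorem \ref{crit} can be checked.

\begin{cor}\label{abvar}
Let $L$ be an ample and globally generated line bundle on an abelian variety $X$ of dimension $n\geq2$. Suppose that $h^0(L_{|Z})\geq(n/\nu)^\nu$ for every abelian subvariety $Z$ of codimension $\nu$ with $2\leq\nu\leq n-1$. Then the general $E_V$ is $\mu$-stable with respect to $L$, for every $r$ with $n\leq r\leq h^0(L)-1$.
\end{cor}
\textbf{Proof.} The assumed inequality also holds for $\nu=n$, trivially, and for $\nu=1$, because $L_{|Z}$ is ample and globally generated. Let $D$ be a non-zero effective divisor with $s=D.L^{n-1}/L^n<1$. It is the pull-back of an ample divisor on a quotient $X/Z$, of some dimension $\nu\geq1$. Let $\lambda_1,\dots,\lambda_\nu>0$ be the non-zero eigenvalues of the Hermitian form of $D$ with respect to that of $L$, so that $(L+tD)^n=L^n\prod(1+t\lambda_i)$. By Riemann--Roch, $D^\nu.L^{n-\nu}=\nu!\,(n-\nu)!\,h^0(D)\,h^0(L_{|Z})$. Comparing the coefficients of $t$ and of $t^\nu$, we get $\sum\lambda_i=ns$ and
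$$\frac{h^0(D)\,h^0(L_{|Z})}{h^0(L)}=\prod\lambda_i\leq\left(\frac{ns}{\nu}\right)^\nu .$$
Hence $h^0(D)\leq s^\nu h^0(L)\leq s\,h^0(L)$, and Theorem \ref{crit} applies.\qed\\

\textbf{Remark.} The hypothesis is empty if $X$ is simple. It also holds if $L$ is at least the third power of an ample line bundle, because $(n/\nu)^\nu\leq3^{n-\nu}$. For the complete system, stability was proved in \cite[Theorem 1.5]{CL}, by a similar estimate, under the stronger assumption $h^0(L_{|Z})\geq\binom n\nu$. Our argument does not show whether the hypothesis can be dropped when $n\geq3$.

\begin{cor}
Let $X$ be a smooth projective variety of dimension $n\geq2$ whose Picard group is generated by an ample and globally generated line bundle $H$; for example, a complete intersection of dimension at least $3$. Then the general $E_V$ is $\mu$-stable, for every ample $L$ and every $r$ with $n\leq r\leq h^0(L)-1$.
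\end{cor}
\textbf{Proof.} By Theorem \ref{crit} it is enough to show that $h^0(kH)/k$ is non-decreasing for $k\geq1$. We follow the computation in \cite[Section 3]{Sa}. Two general sections $\sigma_1,\sigma_2$ of $H$ have no common divisor, so they form a regular sequence in $R=\bigoplus_kH^0(kH)$. Let $c_j$ be the dimension of the part of degree $j$ of $R/(\sigma_1,\sigma_2)$. Then $c_0=1$. Moreover $c_2\geq1$, because $\sigma_1$ and $\sigma_2$ have a common zero while $2H$ is globally generated. From $h^0(kH)=\sum_{j\leq k}(k+1-j)c_j$ we obtain
$$k\,h^0((k+1)H)-(k+1)\,h^0(kH)=\sum_{j=0}^{k+1}(j-1)c_j\geq c_2-1\geq0,$$
which is what we wanted.\qed

\end{document}
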